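\documentclass{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ttable}[theorem]{Table}

\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}

\title{A short uniform proof for the interpolated simple integral fusion rings of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The search for integral fusion categories beyond group theory led Liu, Palcoux and Ren to the following theorem. At any integer $q \ge 2$, the generic character table of $\PSL(2,q)$ defines an integral fusion ring, which is simple for $q \ge 4$, and which comes from a finite group only if $q$ is a prime-power. Their proof evaluates some fifty character sums and uses the classification of finite simple groups. We give a short and elementary proof. All the character sums, for all $q$, are instances of one formula, which is Lagrange interpolation of a cubic polynomial at $q,0,1,-1$. The classification is replaced by two applications of Cauchy's theorem.
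\end{abstract}

\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{{\bf MSC2020:} primary 18M20; secondary 20C15, 20C33.
{\bf Keywords:} Fusion ring, generic character table, Lagrange interpolation, centralizer.}}

\section{Introduction}

A fusion ring \cite{EGNO15} keeps track of the tensor product multiplicities of a fusion category, the basic example being the character ring of a finite group. Etingof, Nikshych and Ostrik asked whether some integral fusion category fails to be weakly group-theoretical \cite[Question 2]{ENO11}. A simple integral fusion ring that does not come from a group is a natural place to look for one. A computer search by Liu, Palcoux and Wu \cite{LPW} found such a ring of rank $7$ and dimension $210$. Liu, Palcoux and Ren \cite{LPR} then recognized it as the member $q=6$ of an infinite family $(\cR_q)$, obtained by reading the character table of $\PSL(2,q)$ at an arbitrary integer $q \ge 2$. Their main result \cite[Theorem 4.1]{LPR} is Theorem \ref{thm:main} below.

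The proof in \cite{LPR} has two costly parts. First, the structure constants are evaluated one family at a time, separately for $q$ even, $q \equiv 1$ and $q \equiv -1 \bmod 4$, in some fifty lemmas \cite[\S8]{LPR}. Second, groups are excluded by the classification of finite simple groups, together with the Steinberg character, the smallest degrees of the alternating groups and a GAP computation for the sporadic groups \cite[Lemma 4.2]{LPR}. We know of no other proof of the theorem. The present paper removes both parts, by the following observations.
\begin{itemize}
\item The degree of a row of the table is a polynomial $d$ of degree at most one, evaluated at $q$. The average of the row over the unipotent columns is $d(0)$, and its formulas on the two tori extend to the identity with the values $d(1)$ and $d(-1)$. The weights with which these four values enter the inner product are, up to a common factor, those of Lagrange interpolation at $q,0,1,-1$. This gives one formula for all triple products (Proposition \ref{prop:triple}), from which orthogonality, integrality and positivity are read off.
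\item The table allows at most two non-trivial conjugacy classes whose centralizer order is not coprime to $q$. Two primes $p \neq \ell$ dividing $q$ would produce three, with elements of orders $p$, $\ell$ and $p\ell$ (Lemma \ref{lem:group}).
\end{itemize}
The proof uses no computer and no result of \cite{LPR}, and it also yields the explicit fusion rules (Corollary \ref{cor:rules}). The results of \cite{LPR} on categorification are not revisited.

Several ingredients have a history. The passage from a table to a ring (Lemma \ref{lem:rec}) is the standard one, as in \cite[Theorem 2.2]{LPR}. Organizing the characters by the two tori is the viewpoint of Deligne--Lusztig theory \cite{DL,Bon}. For prime-powers, tensor product multiplicities in rank one have been computed many times, see for example \cite{Roc}. The closest recent work is that of Schopieray \cite{Sch}, who replaces $q$ by a unit of a real quadratic field to build modular data. For two tori of odd order, his Theorem 2.3 is a Clebsch--Gordan rule with a universal correction term, checked by evaluating characters. It has the same shape as our formula for even $q$, although it concerns different rings, with irrational dimensions. Our argument for simplicity is that of the Burnside--Brauer theorem \cite[Theorem 4.3]{Isa}. Finally, the use of centralizers to constrain groups resembling $\PSL(2,q)$ goes back at least to Brauer, Suzuki and Wall \cite{BSW}.

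\tableofcontents

\section{Preliminaries}

This section fixes the terminology and recalls how a table produces a ring.

A \emph{fusion ring} is an associative unital ring with a finite $\mathbb{Z}$-basis $\cB \ni \one$ and an involution $*$ of $\cB$, whose structure constants, given by $xy = \sum_{z \in \cB} N_{x,y}^z z$, are nonnegative integers satisfying
$$N_{x,y}^{\one} = \delta_{x^*,y} \qquad \text{and} \qquad N_{x,y}^z = N_{x^*,z}^y = N_{z,y^*}^x.$$
Exactly one ring homomorphism to $\mathbb{C}$ is positive on $\cB$ \cite[Proposition 3.3.6]{EGNO15}; it is denoted $\FPdim$. The ring is \emph{integral} if $\FPdim(\cB) \subset \mathbb{Z}$, and \emph{simple} if $\{\one\}$ and $\cB$ are the only subsets of $\cB$ spanning a unital subring. It is \emph{group-like} if it is isomorphic, as a based ring, to the Grothendieck ring of $\Rep(G)$ for a finite group $G$.

In the commutative case, the operators of multiplication by the elements of $\cB$ are simultaneously diagonalizable, and their eigenvalues form the \emph{eigentable}. Its rows are indexed by $\cB$, and its columns are the ring homomorphisms to $\mathbb{C}$. So it is determined by the based ring, up to the order of the columns. For $\Rep(G)$ it is the character table of $G$.

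\begin{lemma}[Reconstruction] \label{lem:rec}
Let $\Gamma$ be a finite set and $\fc : \Gamma \to (0,\infty)$. For functions $f,f'$ on $\Gamma$, put
$$\tau(f) = \sum_{g \in \Gamma} \frac{f(g)}{\fc(g)}, \qquad \langle f,f' \rangle = \tau(f \overline{f'}).$$
Let $\cB$ be an orthonormal basis of $\mathbb{C}^\Gamma$ which contains the constant function $\one$ and is stable under complex conjugation. Suppose that $\tau(xyz) \in \mathbb{Z}_{\ge 0}$ for all $x,y,z \in \cB$. Then $\mathbb{Z}\cB$, with the pointwise product and $x^* = \bar{x}$, is a commutative fusion ring with $N_{x,y}^z = \tau(xy\bar{z})$ and eigentable $(x(g))$. Moreover $\sum_{x \in \cB} |x(g)|^2 = \fc(g)$ for all $g \in \Gamma$.
\end{lemma}
\begin{proof}
Expanding in the orthonormal basis gives $xy = \sum_z \tau(xy\bar{z}) z$. In particular $N_{x,y}^{\one} = \langle x,\bar{y} \rangle = \delta_{x^*,y}$. Being real, $\tau(xy\bar{z})$ equals $\tau(\bar{x}\bar{y}z)$, which is both $N_{x^*,z}^y$ and $N_{z,y^*}^x$. The indicator functions $\delta_g$ form a basis of common eigenvectors, as $x\delta_g = x(g)\delta_g$. The last assertion is Parseval's identity for $\delta_g$.
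\end{proof}

\section{One generic character table for all $q$} \label{sec:table}

This section writes the three usual tables of $\PSL(2,q)$ as a single one. Fix an integer $q \ge 2$ and put
$$e = \gcd(2,q-1), \qquad N = q(q^2-1)/e.$$
Let $A$ and $B$ be cyclic groups of orders $(q-1)/e$ and $(q+1)/e$, called the \emph{tori}. If $q$ is odd, define $\eps = \pm 1$ by $q \equiv \eps \bmod 4$. Exactly one torus then has even order, namely $A$ if $\eps = 1$ and $B$ if $\eps = -1$, and $\eta$ denotes its character of order $2$. If $q$ is even, both orders are odd and we set $\eps = 1$.

The set $\Gamma$ of columns consists of an identity column $g_0$, unipotent columns $u_k$ for $1 \le k \le e$, and the sets $\{s,s^{-1}\}$ and $\{t,t^{-1}\}$ for $s \in A \setminus \{1\}$ and $t \in B \setminus \{1\}$. A row $x$ is described by a polynomial $d_x(X) = m_x X + d_x(0)$, virtual characters $x_A$ of $A$ and $x_B$ of $B$, and a number $\sigma_x \in \{0,\pm 1\}$.

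\begin{ttable} \label{table}
The set $\cB$ of rows is listed below. Here $\alpha$ and $\beta$ run, up to inversion, over the characters of $A$ and $B$ with $\alpha^2 \neq 1$ and $\beta^2 \neq 1$. The two rows $H_{\sigma}$, $\sigma = \pm 1$, are present only for odd $q$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l||c|c|c|c|}
\hline
x & d_x & x_A & x_B & \sigma_x \\ \hline \hline
\one & 1 & 1 & 1 & 0 \\
\St & X & 1 & -1 & 0 \\
P_\alpha & X+1 & \alpha + \alpha^{-1} & 0 & 0 \\
D_\beta & X-1 & 0 & -\beta - \beta^{-1} & 0 \\
H_\sigma \ \ (\text{if } \eps = 1) & (X+1)/2 & \eta & 0 & \sigma \\
H_\sigma \ \ (\text{if } \eps = -1) & (X-1)/2 & 0 & -\eta & \sigma \\ \hline
\end{array}
$$
The entries of the row $x$, and the function $\fc$, are as follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|c|}
\hline
g & g_0 & u_k & \{s,s^{-1}\} & \{t,t^{-1}\} \\ \hline \hline
x(g) & d_x(q) & d_x(0) + \frac{1}{2}(-1)^k \sigma_x \sqrt{\eps q} & x_A(s) & x_B(t) \\ \hline
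\fc(g) & N & q & 2|A| \,/\, \#\{s,s^{-1}\} & 2|B| \,/\, \#\{t,t^{-1}\} \\ \hline
\end{array}
$$
\end{ttable}

For a prime-power $q$ this is the character table of $\PSL(2,q)$, see \cite{Bon}. For every $q$ it is the interpolated table of \cite[Tables 3.1--3.3]{LPR}, with class sizes $N/\fc(g)$. To get the notation used there, choose a generator of each torus, and let the $c$-th character of a torus of order $n$ take the value $\exp(2\pi i kc/n)$ on the $k$-th power of the generator.

Three properties are visible on the table. First, it is square. Indeed, let $n$ be the total number of two-element sets $\{a,a^{-1}\}$ in $A$ and in $B$. Their dual groups have the same number, so there are $2+n+2(e-1)$ rows and $1+e+n+(e-1)$ columns. Second, $x_A$ and $x_B$ are real and invariant under inversion, so $\bar{x}$ is the row obtained from $x$ by replacing $\sigma_x$ with $\eps\sigma_x$. Third, every row satisfies
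\begin{equation} \label{eq:key}
x_A(1) = d_x(1), \qquad x_B(1) = d_x(-1).
\end{equation}

\section{The interpolation theorem} \label{sec:main}

This section proves the theorem, using the calculations of \S\ref{sec:cal}, which depend only on \S\ref{sec:table}.

\begin{theorem}[Liu--Palcoux--Ren] \label{thm:main}
For every integer $q \ge 2$, there is an integral fusion ring $\cR_q$ having Table \ref{table} as its eigentable. It is simple whenever $q \ge 4$, and it is group-like only if $q$ is a prime-power.
\end{theorem}
\begin{proof}
The table is square, and its rows are orthonormal by Corollary \ref{cor:ortho}, so they form an orthonormal basis of $\mathbb{C}^\Gamma$. By Proposition \ref{prop:int}, Lemma \ref{lem:rec} applies and gives the fusion ring $\cR_q = \mathbb{Z}\cB$. Evaluation at $g_0$ is a ring homomorphism taking positive integer values on $\cB$. So it is $\FPdim$, and $\cR_q$ is integral. The two remaining assertions are Lemmas \ref{lem:simple} and \ref{lem:group}.
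\end{proof}

\begin{lemma} \label{lem:simple}
If $q \ge 4$, then $\cR_q$ is simple.
\end{lemma}
\begin{proof}
Let $\mathcal{S} \subset \cB$ span a unital subring and contain some $x \neq \one$. We have $x(g) \neq x(g_0)$ for all $g \neq g_0$. Indeed $x(g_0) \ge 3$ and $|x(g)| \le 2$, except possibly for the entries $H_\sigma(u_k) = (\eps \pm \sqrt{\eps q})/2$, and these differ from $H_\sigma(g_0) = (\eps + q)/2$. Hence $f = \prod_{g \neq g_0} (x - x(g)\one)$ is an element of $\mathbb{C}\mathcal{S}$ with support exactly $\{g_0\}$. For every $y \in \cB$ we get $\langle f,y \rangle = f(g_0)d_y(q)/N \neq 0$, so $y \in \mathcal{S}$.
\end{proof}

\begin{lemma} \label{lem:group}
If $\cR_q$ is the Grothendieck ring of $\Rep(G)$ for a finite group $G$, then $q$ is a prime-power.
\end{lemma}
\begin{proof}
Table \ref{table} is then the character table of $G$, and $g_0$, being the column of $\FPdim$, is the identity class. The squared length of a column of a character table is the order of the corresponding centralizer \cite[Theorem 2.18]{Isa}, and here it is $\fc(g)$ by Lemma \ref{lem:rec}. Thus $|G| = N$, which is a multiple of $q$. On the torus columns, $\fc(g)$ divides $q-1$ or $q+1$, because $s = s^{-1}$ or $t = t^{-1}$ can occur only if $e=2$. So if the centralizer of a non-identity element has order not coprime to $q$, then that order is $q$, and the element lies in one of the $e \le 2$ classes $u_k$.

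Suppose that two distinct primes $p$ and $\ell$ divide $q$. By Cauchy's theorem, $G$ has an element $a$ of order $p$. Its centralizer has order divisible by $p$, hence equal to $q$, and so contains an element $b$ of order $\ell$. Now $a$, $b$ and $ab$ have orders $p$, $\ell$ and $p\ell$, so they lie in three distinct non-identity classes. Each has a centralizer of order divisible by $p$ or $\ell$, so all three classes are among the $u_k$, a contradiction.
\end{proof}

The calculations also give the fusion rules of \cite[Theorems 4.3, 4.6 and 4.7]{LPR}, in one statement. Recall that $N_{x,y}^z = \tau(xy\bar{z})$, and that $\tau(xyz)$ is symmetric in $x,y,z$.

\begin{corollary}[Fusion rules] \label{cor:rules}
Let $x,y,z \in \cB \setminus \{\one\}$. If none of them is an $H_\sigma$, then $\tau(xyz) = e + \theta$, and if exactly one is, then $\tau(xyz) = 1 + \theta$. Here, up to the order of the triple,
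\begin{itemize}
\item $\theta = 1$ for $(P_\alpha,P_\alpha,\St)$, for $(P_\alpha,P_{\alpha'},P_{\alpha^{\pm 1}\alpha'})$ and, if $\eps = 1$, for $(P_\alpha,P_{\alpha\eta},H_\sigma)$,
\item $\theta = -1$ for $(D_\beta,D_\beta,\St)$, for $(D_\beta,D_{\beta'},D_{\beta^{\pm 1}\beta'})$ and, if $\eps = -1$, for $(D_\beta,D_{\beta\eta},H_\sigma)$,
\item $\theta = 0$ for all other triples.
\end{itemize}
The values $\tau(H_\sigma H_{\sigma'} z)$ are given by \eqref{eq:HH}.
\end{corollary}
\begin{proof}
In the first case of the proof of Proposition \ref{prop:int}, $\theta = 1$ exactly when one row is $P_\alpha$ and $\alpha$ occurs in the product of the other two on $A$. Likewise $\theta = -1$ exactly when this happens for some $D_\beta$ on $B$. These are the triples listed.
\end{proof}

\begin{remark}
The proof applies without change to any abelian groups $A$ and $B$ of the stated orders whose Sylow $2$-subgroups are cyclic. For $q=8$, $A = C_7$ and $B = C_3 \times C_3$, one gets the simple integral fusion ring of dimension $504$ found by computer in \cite[\S1.5]{ABDP}.
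\end{remark}

\section{Calculations} \label{sec:cal}

This section evaluates all the triple products at once. Write $\mu_A$ and $\mu_B$ for the mean value over $A$ and over $B$. On a virtual character, the mean value is the multiplicity of the trivial character.

\begin{proposition}[Triple product formula] \label{prop:triple}
For all $x,y,z \in \cB$,
\begin{equation} \label{eq:triple}
\tau(xyz) = e\, m_x m_y m_z + \tfrac{1}{2}\mu_A(x_A y_A z_A) + \tfrac{1}{2}\mu_B(x_B y_B z_B) + \omega,
\end{equation}
where $\omega = \frac{\eps}{2}\big( d_x(0)\sigma_y\sigma_z + \sigma_x d_y(0) \sigma_z + \sigma_x\sigma_y d_z(0) \big)$.
\end{proposition}
\begin{proof}
Put $F = d_x d_y d_z$, a polynomial of degree at most $3$. The column $g_0$ contributes $F(q)/N$ to $\tau(xyz)$. The unipotent columns contribute $eF(0)/q + \omega$: for even $q$ all the signs $\sigma_x,\sigma_y,\sigma_z$ vanish, and for odd $q$ the odd powers of $\sqrt{\eps q}$ cancel between $u_1$ and $u_2$. By \eqref{eq:key}, the columns of $A$ contribute
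$$\frac{1}{2|A|} \sum_{s \in A \setminus \{1\}} (x_A y_A z_A)(s) = \frac{1}{2}\mu_A(x_A y_A z_A) - \frac{F(1)}{2|A|},$$
and in the same way those of $B$ contribute $\frac{1}{2}\mu_B(x_B y_B z_B) - F(-1)/(2|B|)$. The terms involving $F$ add up to $e$ times
$$\frac{F(q)}{q(q-1)(q+1)} + \frac{F(0)}{q} - \frac{F(1)}{2(q-1)} - \frac{F(-1)}{2(q+1)}
\ = \ \sum_{v} \frac{F(v)}{\prod_{w \neq v}(v-w)},$$
where $v$ and $w$ run over $\{q,0,1,-1\}$. By Lagrange interpolation, this is the coefficient of $X^3$ in $F$, which is $m_x m_y m_z$.
\end{proof}

\begin{corollary}[Orthogonality] \label{cor:ortho}
The rows of Table \ref{table} are orthonormal.
\end{corollary}
\begin{proof}
Applied to $x$, $\bar{y}$ and $\one$, formula \eqref{eq:triple} reads
$$2\langle x,y \rangle = \mu_A(x_A y_A) + \mu_B(x_B y_B) + \sigma_x\sigma_y.$$
The right-hand side is the standard inner product of the vectors $(x_A,x_B,\sigma_x)$ and $(y_A,y_B,\sigma_y)$. These vectors are
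$$(1,\pm 1,0), \qquad (\alpha+\alpha^{-1},0,0), \qquad (0,-\beta-\beta^{-1},0),$$
together with, for odd $q$, either $(\eta,0,\pm 1)$ or $(0,-\eta,\pm 1)$. The characters of each torus being orthonormal, they are pairwise orthogonal and of squared length $2$.
\end{proof}

\begin{proposition}[Integrality and positivity] \label{prop:int}
For all $x,y,z \in \cB$, the number $\tau(xyz)$ is a nonnegative integer.
\end{proposition}
\begin{proof}
If one of the rows is $\one$, this follows from Corollary \ref{cor:ortho}. So let $x,y,z \neq \one$, and let $\theta$ be the sum of the two torus terms in \eqref{eq:triple}.

\emph{First case: at most one of the three rows is an $H_\sigma$.} Then $\omega = 0$ and $e\,m_x m_y m_z$ equals $e$ or $1$, so it suffices to show that $\theta \in \{0,\pm 1\}$.

Suppose that one row, say $x$, is $P_\alpha$. Then $x_B = 0$, and by invariance under inversion, $\theta$ is the multiplicity of $\alpha$ in $y_A z_A$. Each of $y_A$ and $z_A$ is zero or the sum of the elements of a set $\{\gamma,\gamma^{-1}\}$ of one or two characters. Two different terms $\gamma\delta$ and $\gamma'\delta'$ of the product, both equal to $\alpha$, would differ in both factors. Then $\gamma' = \gamma^{-1}$ and $\delta' = \delta^{-1}$, giving $\alpha = \alpha^{-1}$, which is false. So $\theta \in \{0,1\}$. If $x = D_\beta$, the same argument applied to $-y_B$ and $-z_B$ gives $\theta \in \{0,-1\}$. If no row is a $P_\alpha$ or a $D_\beta$, we may take $x = y = \St$, and then $2\theta = \mu_A(z_A) + \mu_B(z_B) = 0$, since $z$ is $\St$ or an $H_\sigma$.

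\emph{Second case: $x = H_\sigma$ and $y = H_{\sigma'}$.} Now $e\,m_x m_y = \frac{1}{2}$ and $d_x(0) = d_y(0) = \frac{\eps}{2}$. The pair $(x_A y_A, x_B y_B)$ is $(1,0)$ if $\eps = 1$ and $(0,1)$ if $\eps = -1$. So $\theta = \frac{\eps}{2}$ if $z = \St$, and $\theta = 0$ otherwise. Formula \eqref{eq:triple} becomes
\begin{equation} \label{eq:HH}
\tau(H_\sigma H_{\sigma'} z) = \frac{m_z}{2} + \theta + \frac{\eps\sigma\sigma' d_z(0)}{2} + \frac{(\sigma+\sigma')\sigma_z}{4} =
\begin{cases}
(1+\eps)/2 & \text{if } z = \St, \\
(1+\eps\sigma\sigma')/2 & \text{if } z = P_\alpha, \\
(1-\eps\sigma\sigma')/2 & \text{if } z = D_\beta, \\
(1+\sigma\sigma')(1+\sigma\sigma'')/4 & \text{if } z = H_{\sigma''}.
\end{cases}
\end{equation}
Each of these numbers is $0$ or $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDP} M.~A. Alekseyev, W. Bruns, J. Dong and S. Palcoux, \emph{Classifying integral Grothendieck rings up to rank 5 and beyond}, arXiv:2507.07023.

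\bibitem{Bon} C. Bonnaf\'e, \emph{Representations of $\mathrm{SL}_2(\mathbb{F}_q)$}, Algebra and Applications 13, Springer, 2011.

\bibitem{BSW} R. Brauer, M. Suzuki and G.~E. Wall, \emph{A characterization of the one-dimensional unimodular projective groups over finite fields}, Illinois J. Math. 2 (1958), 718--745.

\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem{EGNO15} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Mathematical Surveys and Monographs 205, Amer. Math. Soc., 2015.

\bibitem{ENO11} P. Etingof, D. Nikshych and V. Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. 226 (2011), 176--205.

\bibitem{Isa} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem{LPR} Z. Liu, S. Palcoux and Y. Ren, \emph{Interpolated family of non group-like simple integral fusion rings of Lie type}, arXiv:2102.01663.

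\bibitem{LPW} Z. Liu, S. Palcoux and J. Wu, \emph{Fusion bialgebras and Fourier analysis}, arXiv:1910.12059.

\bibitem{Roc} P. Roche, \emph{Generalized zeta function representation of groups and 2-dimensional topological Yang--Mills theory: the example of $\mathrm{GL}(2,\mathbb{F}_q)$ and $\mathrm{PGL}(2,\mathbb{F}_q)$}, arXiv:1512.03811.

\bibitem{Sch} A. Schopieray, \emph{On modular data of Lie type}, arXiv:2612.51131.

\end{thebibliography}

\end{document}
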